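\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of convergence along general curves]{A short proof of Schr\"odinger convergence along general curves on Damek-Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carleson's problem asks how much Sobolev regularity makes a solution of the Schr\"odinger equation converge almost everywhere to its initial value. Dewan proved that for radial data on a Damek-Ricci space a quarter of a derivative is enough, even along curves that are only H\"older in time and bilipschitz in the distance from the identity.

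We give a short proof of the underlying endpoint maximal estimate. Gronwall's inequality replaces the series expansion of the spherical functions and its coefficient estimates. The absolute value of a complex Gaussian replaces the oscillatory integral estimate. The proof needs no restriction on the time interval, allows every H\"older exponent above $1/4$, and applies unchanged to radial data on $\R^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the initial value problem
\begin{equation}\label{schrodinger}
i\frac{\partial u}{\partial t}=\Delta u,\qquad u(\cdot,0)=f .
\end{equation}
Carleson's problem is to find those $\beta$ for which $f\in H^\beta$ implies $u(x,t)\to f(x)$ almost everywhere as $t\to0$. On the line the answer is $\beta\ge1/4$, by Carleson \cite{C} and Dahlberg-Kenig \cite{DK}. On $\R^n$ the critical index is $n/(2(n+1))$ \cite{B,DGL,DZ}, but $\beta\ge1/4$ still suffices for radial data \cite{P}.

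Now let $\Delta$ be the Laplace-Beltrami operator of a Damek-Ricci space $S=NA$ of dimension $n$, with identity $e$ and distance $d$. Real hyperbolic spaces are included. For $f$ in the radial $L^2$-Schwartz class $\mathscr S^2(S)_o$, the solution of \eqref{schrodinger} at distance $r$ from $e$ is
\begin{equation}\label{solution}
S_tf(r)=c_S\int_0^\infty\varphi_\lambda(r)\,e^{it(\lambda^2+Q^2/4)}\,\widehat f(\lambda)\,|\cc(\lambda)|^{-2}\,d\lambda .
\end{equation}
The notation is recalled in section 2, and the constant $c_S$ is such that $S_0f=f$. The homogeneous Sobolev norms are given by
\[
\|f\|_{\dot H^\beta(S)}^2=\int_0^\infty\lambda^{2\beta}\,|\widehat f(\lambda)|^2\,|\cc(\lambda)|^{-2}\,d\lambda ,
\]
and the $H^\beta(S)$ norm has $(\lambda^2+Q^2/4)^\beta$ in place of $\lambda^{2\beta}$. As in \cite{D}, both spaces consist of the $L^2$ functions of finite norm, so they coincide as sets. For radial data, convergence along vertical lines holds when $\beta\ge1/4$ (Dewan \cite{D0}), and this index is sharp (Dewan-Ray \cite{DR}).

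In \cite{D}, Dewan examined other ways of approaching the initial time. The first result there rules out wide approach regions on the hyperbolic space $\mathbb H^3$, in analogy with a Euclidean theorem of Sj\"ogren-Sj\"olin \cite{SS}.

\begin{theorem}[{\cite[Theorem 1.1]{D}}]\label{counter}
Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing with $\omega(0)=0$. Let $\mathscr A=\{x\in\mathbb H^3:c_1\le d(e,x)\le c_2\}$, where $0<c_1<c_2$. For some radial $f\in H^{1/2}(\mathbb H^3)$, the solution $u$ is continuous on $(\mathbb H^3\setminus\{e\})\times(0,\infty)$ and
\[
\limsup_{\substack{(y,t)\to(x,0)\\ d(x,y)<\omega(t),\ t>0}}|u(y,t)|=\infty\qquad\text{for every }x\in\mathscr A .
\]
\end{theorem}

One therefore approaches each point along a single curve. This was studied on the line by Cho-Lee-Vargas \cite{CLV} and Ding-Niu \cite{DN}; see \cite{JK} for an account of later Euclidean work. Following \cite{D}, we attach to each radius $s\ge0$ a curve $\gamma_s$ in $S$ that starts at distance $s$ from $e$. A radial function only sees
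\[
\kappa(s,t):=d(e,\gamma_s(t)),\qquad\text{where }\kappa(s,0)=s .
\]
With fixed constants $C_1,C_2>0$, the conditions on the curves are
\begin{align*}
(\mathscr H_1)\qquad&|\kappa(s,t)-\kappa(s,t')|\le C_1|t-t'|^\alpha,\\
(\mathscr H_2)\qquad&|\kappa(s,t)-\kappa(s',t)|\ge C_2|s-s'| .
\end{align*}
The purpose of this article is to give a simple proof of the main theorem of \cite{D}, in the following slightly stronger form. Here $A(\cdot)$ is the volume density.

\begin{theorem}\label{main}
Let $0<r_1<r_2<\infty$, $T>0$ and $\frac14<\alpha\le1$. Suppose that $(\mathscr H_1)$ and $(\mathscr H_2)$ hold for $s,s'\in[0,r_2)$ and $t,t'\in[-T,T]$. Then every $f\in\mathscr S^2(S)_o$ satisfies
\begin{equation}\label{maximal}
\left(\int_{r_1}^{r_2}\sup_{|t|\le T}|S_tf(\kappa(s,t))|^2\,A(s)\,ds\right)^{1/2}\le C\,\|f\|_{\dot H^{1/4}(S)} .
\end{equation}
Apart from the fixed constants $C_1,C_2$, the constant $C$ depends only on $r_1$, $r_2$, $n$ and $\min\{\alpha,\frac12\}$.
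\end{theorem}

Theorem 1.2 of \cite{D} is the case in which $\alpha\ge\frac12$, $T<(C_2r_1/(2C_1))^{1/\alpha}$, and $(\mathscr H_2)$ is accompanied by an upper Lipschitz bound. Its proof, the only earlier one that we know, rests on two substantial estimates. One is a bound from \cite{APV}, uniform in the frequency, for all the coefficients of a Harish-Chandra type series for $\varphi_\lambda$. The other is an oscillatory integral estimate, for whose proof \cite{D} refers to \cite{DN}. A $TT^*$ argument with a frequency cutoff, Riesz potentials and Pitt's inequality then give the result.

We use neither estimate. Two short arguments, both given in full, take their place.
\begin{itemize}
\item The complex amplitude of $A^{1/2}\varphi_\lambda$ satisfies a first order differential inequality. By Gronwall's inequality it is constant up to a relative error $O(1/\lambda)$.
\item The weight $|\lambda|^{-1/2}$ is a positive superposition of Gaussians, and each Gaussian evolves by an explicit formula. Taking absolute values in that formula loses nothing, even at the endpoint. No stationary point has to be located, and no cutoff or integration by parts is needed.
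\end{itemize}
The maximal estimate gives the following convergence result, which contains \cite[Corollary 1.3]{D}.

\begin{corollary}\label{convergence}
Let $\frac14<\alpha\le1$, and suppose that $(\mathscr H_1)$ and $(\mathscr H_2)$ hold in some neighbourhood of each point $(s_0,0)$ with $s_0>0$. If $f$ is radial and lies in $\dot H^{1/4}(S)$, in particular if it lies in $H^\beta(S)$ with $\beta\ge\frac14$, then
\[
\lim_{t\to0}S_tf(\kappa(s,t))=f(s)
\]
for almost every $s>0$, that is, almost everywhere on $S$.
\end{corollary}

On $\R^n$, the maximal estimate is obtained in \cite{D} for small annuli, by transference from $S$, and convergence is deduced for the curves with $\|\gamma_s(t)\|=s+Ct^{1/2}$. A full Euclidean analogue is left as a question in \cite[section 6]{D}. Our proof supplies it directly.

\begin{theorem}\label{euclidean}
Theorem \ref{main} and Corollary \ref{convergence} hold for radial data on $\R^n$, $n\ge2$, with $\kappa(s,t)=\|\gamma_s(t)\|$, $A(s)=s^{n-1}$, and the Euclidean propagator, Schwartz class and Sobolev norms.
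\end{theorem}

\begin{remark}
Several ideas below are borrowed.
\begin{enumerate}
\item Splitting a radial solution into a one-dimensional solution and a bounded error is the plan of \cite{P} and \cite{D}. Linearization followed by duality is the Kolmogorov-Seliverstov-Plessner method, as in \cite{C}.
\item Lemma \ref{spherical} is an instance of the classical Liouville transformation and variation of constants; compare \cite[Chapter 3]{CL}.
\item The kernel size $(x^2+|t|)^{-1/4}$ in Lemma \ref{line} goes back to \cite{C} and \cite{KR}. Sj\"ogren-Torrea \cite[Lemma 2]{ST} prove it by splitting the integral and integrating by parts, and they too apply it along a curve.
\item Formula \eqref{gamma} is the familiar one that expresses a Riesz potential through the heat semigroup. We have not seen it used to prove this maximal estimate.
\end{enumerate}
\end{remark}

Section 2 contains the background and the two lemmas. Section 3 gives a brief proof of Theorem \ref{counter}, which is not used elsewhere. Theorem \ref{main} and Corollary \ref{convergence} are proved in section 4, and Theorem \ref{euclidean} in section 5. Section 6 contains two remarks. We write $X\lesssim Y$ for $X\le CY$, where $C$ depends at most on the parameters named in Theorem \ref{main}.

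\section{Preliminaries}

\subsection{Fourier analysis on $\R$}
For $g\in L^1(\R)$, put
\[
Ug(x,t)=\int_\R e^{i(\lambda x+\lambda^2t)}g(\lambda)\,d\lambda .
\]
We need two formulas. The definition of the Gamma function gives
\begin{equation}\label{gamma}
|\lambda|^{-1/2}=\frac1{\Gamma(1/4)}\int_0^\infty\eps^{1/4}e^{-\eps\lambda^2}\,\frac{d\eps}{\eps}.
\end{equation}
Next, $\int_\R e^{i\lambda\xi-w\lambda^2}d\lambda=(\pi/w)^{1/2}e^{-\xi^2/(4w)}$ when $\re w>0$. With $w=\eps-i\tau$, where $\eps>0$ and $\xi,\tau\in\R$, this gives
\begin{equation}\label{gauss}
\eps^{1/4}\left|\int_\R e^{i(\lambda\xi+\lambda^2\tau)}e^{-\eps\lambda^2}d\lambda\right|
=\sqrt\pi\,y^{1/4}e^{-\xi^2y/4},\qquad y=\frac1{\eps+\tau^2/\eps}.
\end{equation}

\subsection{Damek-Ricci spaces and their spherical functions}
Let $m_{\mathfrak z}$ be the dimension of the centre of the $H$-type group $N$, and $m_{\mathfrak v}$ its codimension in $N$. The case $m_{\mathfrak v}=0$ gives the real hyperbolic spaces. We have $n=m_{\mathfrak v}+m_{\mathfrak z}+1$ and $Q=\frac12m_{\mathfrak v}+m_{\mathfrak z}$. Only finitely many pairs $(m_{\mathfrak v},m_{\mathfrak z})$ occur for each $n$, so constants depending on this pair are bounded in terms of $n$. In polar coordinates, the left Haar measure has the increasing density
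\[
A(r)=\bigl(2\sinh(r/2)\bigr)^{n-1}\bigl(\cosh(r/2)\bigr)^{m_{\mathfrak z}} .
\]

We quote only the following basic facts; see \cite[section 2]{ADY} and \cite{K}.
\begin{enumerate}
\item[(a)] For $\lambda>0$, the spherical function $\varphi_\lambda$ is real, $|\varphi_\lambda|\le1$, and
\[
\varphi_\lambda''+\frac{A'}{A}\varphi_\lambda'+\Bigl(\lambda^2+\frac{Q^2}4\Bigr)\varphi_\lambda=0 .
\]
\item[(b)] The transform $\widehat f(\lambda)=\int_0^\infty f\varphi_\lambda A\,dr$ maps $\mathscr S^2(S)_o$ onto the even Schwartz functions. Its Plancherel measure is $c_S|\cc(\lambda)|^{-2}d\lambda$, and $|\cc|^{-2}$ is continuous on $[0,\infty)$ with polynomial growth.
\item[(c)] For each \emph{fixed} $\lambda>0$,
\[
A(r)^{1/2}\varphi_\lambda(r)=\re\bigl(b(\lambda)e^{i\lambda r}\bigr)+o(1)\qquad(r\to\infty),
\]
where $b$ is a constant multiple of $\cc$.
\end{enumerate}
Fact (c) is the defining property of the $\cc$-function, namely $e^{Qr/2}\varphi_\lambda(r)=2\re(\cc(\lambda)e^{i\lambda r})+o(1)$, combined with $A(r)e^{-Qr}\to2^{-m_{\mathfrak z}}$. It asserts no rate and no uniformity in $\lambda$. The uniformity comes from the differential equation.

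\begin{lemma}\label{spherical}
Let $a>0$. There is a constant $C_a$, depending only on $a$ and $n$, such that
\[
\bigl|A(r)^{1/2}\varphi_\lambda(r)-\re\bigl(b(\lambda)e^{i\lambda r}\bigr)\bigr|\le C_a\frac{|b(\lambda)|}{\lambda}\qquad(r\ge a,\ \lambda\ge1).
\]
\end{lemma}

\begin{proof}
Put $v=A^{1/2}\varphi_\lambda$ and $p=A'/(2A)$. By (a),
\[
v''+\lambda^2v=Vv,\qquad V=p'+p^2-Q^2/4 .
\]
Since $p(r)=\frac{n-1}4\coth\frac r2+\frac{m_{\mathfrak z}}4\tanh\frac r2$, both $p'$ and $p-Q/2$ are $O(e^{-r})$ at infinity. Hence $W:=\int_a^\infty|V|\,dr$ is finite.

Define $z(r)=e^{-i\lambda r}\bigl(v(r)-iv'(r)/\lambda\bigr)$. As $v$ is real,
\[
v=\re(ze^{i\lambda r}),\qquad z'=-\frac i\lambda e^{-i\lambda r}Vv,\qquad\text{and so}\qquad|z'|\le\frac{|V|}{\lambda}|z| .
\]
Gronwall's inequality gives $|z(r)|\le e^W|z(r')|$ for all $r,r'\ge a$. Thus $z$ is bounded, $z'$ is integrable, and $z$ has a limit $z_\infty$ at infinity. By (c), $\re\bigl((z_\infty-b(\lambda))e^{i\lambda r}\bigr)\to0$, which forces $z_\infty=b(\lambda)$. Therefore $|z|\le e^W|b(\lambda)|$ on $[a,\infty)$, and
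\[
|z(r)-b(\lambda)|\le\int_a^\infty|z'|\le We^W\frac{|b(\lambda)|}\lambda .\qedhere
\]
\end{proof}

\subsection{An estimate by means of Gaussians}

\begin{lemma}\label{line}
Let $I$ be a bounded interval, let $x,t:I\to\R$ be measurable, and put
\[
R(s,s')=|x(s)-x(s')|^2+|t(s)-t(s')| .
\]
Suppose that $B:=\sup_{s\in I}\int_IR(s,s')^{-1/4}\,ds'$ is finite. Then for all $g\in L^1(\R)$, with an absolute implicit constant,
\[
\int_I|Ug(x(s),t(s))|^2\,ds\lesssim B\int_\R|g(\lambda)|^2|\lambda|^{1/2}\,d\lambda .
\]
\end{lemma}

\begin{proof}
The function $h(s)=Ug(x(s),t(s))$ is bounded. Set
\[
H(\lambda)=\int_I\overline{h(s)}\,e^{i(\lambda x(s)+\lambda^2t(s))}\,ds .
\]
Then $\|h\|_2^2=\int_\R gH\,d\lambda$. By the Cauchy-Schwarz inequality, it is enough to show that
\begin{equation}\label{dual}
\int_\R|H(\lambda)|^2|\lambda|^{-1/2}\,d\lambda\lesssim B\|h\|_2^2 .
\end{equation}
Insert \eqref{gamma} and use Tonelli's theorem. For each fixed $\eps$, expand $|H|^2$ and integrate in $\lambda$ first; this triple integral converges absolutely. By \eqref{gauss}, the left side of \eqref{dual} is at most a constant times
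\[
\int_I\int_I|h(s)|\,|h(s')|\,J\,ds\,ds',\qquad J=\int_0^\infty y^{1/4}e^{-\xi^2y/4}\,\frac{d\eps}\eps ,
\]
where $\xi=x(s)-x(s')$, $\tau=t(s)-t(s')$ and $y=(\eps+\tau^2/\eps)^{-1}$.

Since $|\tau|y\le\frac12$, replacing $\xi^2$ by $R=\xi^2+|\tau|$ in $J$ costs at most a factor $e^{1/8}$. If $\tau\ne0$, the substitution $\eps\mapsto\tau^2/\eps$ preserves $y$ and the measure $d\eps/\eps$, so the ranges $\eps<|\tau|$ and $\eps>|\tau|$ contribute equally. On the latter range, $\frac1{2\eps}\le y\le\frac1\eps$. Hence, for every $\tau$,
\[
J\le2e^{1/8}\int_0^\infty\eps^{-1/4}e^{-R/(8\eps)}\,\frac{d\eps}\eps=2e^{1/8}\,\Gamma(1/4)\,(8/R)^{1/4}.
\]
Now \eqref{dual} follows from $2|h(s)||h(s')|\le|h(s)|^2+|h(s')|^2$ and the symmetry of $R$.
\end{proof}

\section{The counter-example for wide approach regions}

As in \cite{SS} and \cite{D}, we add up solutions that focus at a sequence of points. We build them in physical space, so that the dispersive inequality controls the tail of the series; compare \cite[section 3]{ST}.

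\begin{proof}[Proof of Theorem \ref{counter}]
On $\mathbb H^3$ we have $Q=2$, $A(r)=\sinh^2r$, $|\cc(\lambda)|^{-2}=\lambda^2$ and $\varphi_\lambda(r)=\sin(\lambda r)/(\lambda\sinh r)$. So $F(r)=f(|r|)\sinh r$ satisfies $\lambda\widehat f(\lambda)=\int_0^\infty F(r)\sin(\lambda r)\,dr$. Thus radial $f\in H^{1/2}(\mathbb H^3)$ correspond exactly to odd $F\in H^{1/2}(\R)$, and
\[
S_tf(r)=e^{it}P_tF(r)/\sinh r,
\]
where $P_t$ is the Fourier multiplier $e^{it\lambda^2}$ on $\R$. This operator is unitary on $H^{1/2}(\R)$, and $\|P_t\phi\|_\infty\le|t|^{-1/2}\|\phi\|_1$.

For each $m\ge1$, cover $[c_1,c_2]$ by finitely many open intervals of radius $\omega(\frac1{m+1})$ with centres in $[c_1,c_2]$. Assign to these centres distinct times in $(\frac1{m+1},\frac1m)$. List all the resulting pairs as $(s_j,t_j)$, $j\ge1$, with $t_0:=1>t_1>t_2>\cdots$. Then $t_j\to0$, and every $s\in[c_1,c_2]$ satisfies $|s-s_j|<\omega(t_j)$ for infinitely many $j$.

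On $C_c^\infty(c_1/2,2c_2)$, the $H^{1/2}$ norm controls the $L^1$ norm. It does not control the value at $s_j$, because the endpoint Sobolev embedding fails. Taking odd extensions, we can therefore choose odd $\phi_j\in C_c^\infty(\R)$ successively so that
\begin{gather*}
\|\phi_j\|_{H^{1/2}}\le2^{-j},\qquad\|\phi_j\|_1\le2^{-j}(t_{j-1}-t_j)^{1/2},\\
|\phi_j(s_j)|\ge j+\sum_{l<j}|P_{t_j-t_l}\phi_l(s_j)| .
\end{gather*}
Let $F=\sum_jP_{-t_j}\phi_j$, an odd element of $H^{1/2}(\R)$. If $t\ge t_k$ and $j>k$, then $\|P_{t-t_j}\phi_j\|_\infty\le2^{-j}$. Hence $P_tF(r)=\sum_jP_{t-t_j}\phi_j(r)$ is continuous on $\R\times(0,\infty)$, and $|P_{t_k}F(s_k)|\ge k-1$.

Given $x\in\mathscr A$, let $y_k$ be the point at distance $s_k$ from $e$ on the geodesic ray from $e$ through $x$. Then $|u(y_k,t_k)|\ge(k-1)/\sinh c_2$ for all $k$, and $d(x,y_k)<\omega(t_k)$ for infinitely many $k$.
\end{proof}

\section{Results on Damek-Ricci spaces}

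\begin{proof}[Proof of Theorem \ref{main}]
Let $I=(r_1,r_2)$. For $s>s'$, the function $t\mapsto\kappa(s,t)-\kappa(s',t)$ is continuous, never vanishes, and is positive at $t=0$. So $\kappa(\cdot,t)$ is increasing, and in particular measurable. Taking $s'=0$ in $(\mathscr H_2)$ now gives
\begin{equation}\label{away}
\kappa(s,t)\ge a:=C_2r_1\qquad(s\in I,\ |t|\le T).
\end{equation}

\emph{Reduction to the line.} Let $g$ vanish on $(-1,1)$, and for $\lambda\ge1$ put
\[
g(\lambda)=b(\lambda)\widehat f(\lambda)|\cc(\lambda)|^{-2},\qquad g(-\lambda)=\overline{b(\lambda)}\,\widehat f(\lambda)|\cc(\lambda)|^{-2}.
\]
Since $b$ is a multiple of $\cc$, we have $\int_\R|g|^2|\lambda|^{1/2}d\lambda\lesssim\|f\|^2_{\dot H^{1/4}(S)}$, and $g\in L^1(\R)$ by (b). In \eqref{solution}, use $|\varphi_\lambda|\le1$ for $\lambda<1$, and Lemma \ref{spherical} with $A(r)\ge A(a)$ for $\lambda\ge1$. For all $r\ge a$ and $t\in\R$ we get
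\begin{align}
|S_tf(r)|&\lesssim|Ug(r,t)|+\int_0^1|\widehat f|\,|\cc|^{-2}\,d\lambda+\int_1^\infty|\widehat f|\,|\cc|^{-1}\,\frac{d\lambda}\lambda\notag\\
&\lesssim|Ug(r,t)|+\|f\|_{\dot H^{1/4}(S)} .\label{reduction}
\end{align}
The last step is the Cauchy-Schwarz inequality, as $\int_0^1\lambda^{-1/2}|\cc|^{-2}d\lambda$ and $\int_1^\infty\lambda^{-5/2}d\lambda$ are finite.

\emph{The estimate along the curves.} Let $t:I\to[-T,T]$ be measurable. Put $x(s)=\kappa(s,t(s))$, and let $R=R(s,s')$ be as in Lemma \ref{line}. By $(\mathscr H_2)$ and $(\mathscr H_1)$,
\begin{align*}
C_2|s-s'|&\le|\kappa(s,t(s))-\kappa(s',t(s))|\\
&\le|x(s)-x(s')|+C_1|t(s)-t(s')|^\alpha\le R^{1/2}+C_1R^\alpha .
\end{align*}
Let $\theta=\min\{\alpha,\frac12\}$. When $R\le1$, the right side is at most $(1+C_1)R^\theta$. Hence in all cases
\[
R^{-1/4}\lesssim1+|s-s'|^{-1/(4\theta)} .
\]
Since $4\theta>1$, this gives $B\lesssim1$. Lemma \ref{line} and \eqref{reduction} yield
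\[
\int_I|S_{t(s)}f(\kappa(s,t(s)))|^2\,ds\lesssim\|f\|^2_{\dot H^{1/4}(S)},
\]
uniformly in the function $t(\cdot)$.

By continuity in $t$, the supremum in \eqref{maximal} is an increasing limit of maxima over finite sets of rational times. Each such maximum is attained at a measurable $t(s)$. Monotone convergence and $A(s)\le A(r_2)$ now give \eqref{maximal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convergence}]
This is the usual approximation argument, as in \cite[section 3]{ST}. It also fixes the meaning of $S_tf$ along a curve for rough $f$. Choose $f_k\in\mathscr S^2(S)_o$ with $\|f_k-f\|_{H^{1/4}(S)}\le2^{-k}$. For each $t$, the functions $S_tf_k$ converge almost everywhere to the $L^2$ solution $S_tf$. We represent $S_tf$ by this limit wherever it exists.

Given $s_0>0$, choose $I=(r_1,r_2)\ni s_0$ with $r_1>0$, and $T>0$, such that $(\mathscr H_1)$ and $(\mathscr H_2)$ hold on $I\times[-T,T]$ and $C_1T^\alpha\le r_1/2$. On this set, $\kappa(s,t)\ge s-C_1T^\alpha\ge r_1/2$. The preceding proof used radii outside $I$ only to obtain \eqref{away}. It therefore applies with $a=r_1/2$, and \eqref{maximal} holds. Consequently
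\[
\sum_k\sup_{|t|\le T}|S_t(f_{k+1}-f_k)(\kappa(s,t))|<\infty\qquad\text{for almost every }s\in I .
\]
For these $s$, the function $t\mapsto S_tf(\kappa(s,t))$ is a uniform limit of continuous functions on $[-T,T]$. Its value at $t=0$ is $\lim_kf_k(s)$, which equals $f(s)$ almost everywhere. By \eqref{maximal}, another choice of $(f_k)$ gives the same function of $t$ for almost every $s$. Countably many such intervals $I$ cover $(0,\infty)$, which proves the corollary.
\end{proof}

\section{Results on $\R^n$}

\begin{proof}[Proof of Theorem \ref{euclidean}]
Up to normalizing constants, radial Fourier analysis on $\R^n$ is given by the same formulas, with $Q=0$, $A(r)=r^{n-1}$ and
\begin{gather*}
\varphi_\lambda(r)=\Gamma(n/2)\Bigl(\frac2{\lambda r}\Bigr)^{\frac{n-2}2}J_{\frac{n-2}2}(\lambda r),\\
\cc(\lambda)=e^{-i\pi(n-1)/4}\lambda^{-(n-1)/2}.
\end{gather*}
Facts (a) and (b) are standard here. Fact (c) is the leading asymptotic
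\[
(\pi r/2)^{1/2}J_\nu(r)=\cos\bigl(r-\tfrac{\pi\nu}2-\tfrac\pi4\bigr)+o(1);
\]
see \cite[Chapter IV]{SW}. The potential in the proof of Lemma \ref{spherical} becomes $V(r)=(n-1)(n-3)/(4r^2)$, which is again integrable on $[a,\infty)$. Thus that lemma and both proofs of section 4 apply as written.
\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item Beyond (a)--(c), the proof of Theorem \ref{main} uses only that $A$ is increasing and that $V$ is integrable at infinity. This is why exponential and polynomial volume growth can be treated together.

\medskip

\item The constant in \cite[Theorem 1.2]{D} is said to depend on $r_1,r_2$ and $n$ alone, under that paper's convention that the numbered constants $C_j$ are fixed. Theorem \ref{main} gives the same dependence for $\alpha\ge\frac12$. No bound can be uniform in $C_1$, even under the time restriction of \cite{D}. Indeed, take $\kappa(s,t)=s+C_1|t|$ and $T=r_1/(4C_1)$, and let $C_1\to\infty$. A uniform bound would control $\sup_{0\le h\le r_1/4}|f(s+h)|$ in $L^2(r_1,r_2)$. It would therefore control the point value $|f(5r_1/4)|$ by $\|f\|_{\dot H^{1/4}(S)}$, which is false.
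\end{enumerate}

\end{document}
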